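\documentclass{amsart}
\usepackage{amssymb}
\newcommand\re{\operatorname{Re}}
\newcommand\dive{\operatorname{div}}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\pa{\partial}
\newcommand\CIc{C_c^\infty(X^\circ)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ang}[1]{\langle#1\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The low frequency Mourre estimate]{The low frequency Mourre
estimate without Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vasy and Wunsch proved a positive commutator estimate, uniform at low
energy, for Schr\"odinger operators on manifolds with large conic ends.
Their argument rests on a sharp weighted Hardy--Poincar\'e inequality.
We give a short proof of their theorem, under the same hypotheses, that
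does not use this inequality. The error in the commutator is controlled
by Green's formula, applied to a truncated power of the radius, followed
by H\"older's inequality.
\end{abstract}

\maketitle

\section{Introduction}
This note gives a short proof of the low frequency Mourre estimate of
Vasy and Wunsch \cite[Theorem~5.1]{VW}.\footnote{Statements in \cite{VW}
are numbered as in the preprint of September 2009.} Let $g$ be a
long-range scattering metric in dimension $n\geq3$, let $V\geq0$ be a
symbol of order less than $-2$, and put $P=\Delta_g+V$. The estimate says
that for each compact interval $I\subset(0,\infty)$ and all large $H$,
\begin{equation}\label{eq:intro}
\chi_I(H^2P)\,\frac i2[H^2P,A]\,\chi_I(H^2P)\geq C\chi_I(H^2P),
\end{equation}
with $C>0$ independent of $H$. Here $\chi_I$ is the indicator function of
$I$, and $A$ agrees near infinity with the generator of dilations in the
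radial variable $r=1/x$. For asymptotically Euclidean metrics on
$\mathbb R^n$ the estimate is due to Bony and H\"afner \cite{BH1}, who
used it to prove energy decay for waves.

By homogeneity, the quadratic form of $\frac i2[P,A]-P$ is bounded by a
multiple of
\begin{equation}\label{eq:E}
E_s(u)=\norm{x^s\nabla u}^2+\norm{x^{1+s}u}^2
\end{equation}
for small $s>0$. The difficulty is to show that at low energy $E_s(u)$ is
small compared with $\ang{Pu,u}$. In \cite{VW} this takes several steps.
A weighted Poincar\'e inequality with a loss and a one-dimensional
weighted Hardy inequality are combined into a sharp Hardy--Poincar\'e
inequality on the whole manifold, which is then interpolated. Next, the
gradient term in \eqref{eq:E} is bounded by $\norm{Pu}\norm{x^{2s}u}$,
either by an absorption argument based on the sharp inequality or by
constructing a smooth superharmonic weight $f$ comparable to $x^{2s}$.
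Finally, the sharp inequality is used twice more, to estimate
$\norm{x^{2s}u}$ and $\norm{x^{1+s}u}$.

Like Vasy and Wunsch, we pair $Pu$ with $fu$ for a superharmonic $f$.
Our observation is that the term $\ang{(\Delta_gf)u,u}$, which they
discard because it is nonnegative, makes the other steps unnecessary.
Near infinity it is comparable to the second term of \eqref{eq:E}, so
the pairing controls all of $E_s(u)$, and H\"older's inequality then
closes the estimate. Moreover, the weight need not be smooth, so there is
nothing to construct: we take $f=\min(x,\delta)^{2s}$. The compact part
of the manifold is handled by the usual inequality of Friedrichs. Keeping
the Laplacian of a superharmonic weight is a familiar way to prove
Rellich inequalities, and we borrow it from that subject; see Davies and
Hinz \cite{DH}. Truncating a superharmonic function by a constant is
classical.

The later treatments that we know of use more machinery. Vasy and Wunsch
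\cite[Lemma~2.2]{VW2} extend their weighted estimate to
$s<\min(1,(n-2)/2)$, using both the smooth weight and the
Hardy--Poincar\'e inequality. On $\mathbb R^n$, $n\geq2$, Bony and
H\"afner \cite{BH2} derive low frequency Mourre estimates from weighted
resolvent bounds, while Bouclet and Burq \cite{BB} use an
energy-dependent conjugate operator, a rescaled pseudodifferential
calculus and Nash's inequality. On asymptotically conic manifolds,
Bouclet and Royer \cite{BR} obtain resolvent bounds from Mourre theory on
a model cone, a global Hardy inequality and a compactness argument. These
papers have further aims, which we do not pursue.

Section~\ref{sec:geometry} fixes the hypotheses and records what we need
about the metric. Section~\ref{sec:weight} contains the bound for $E_s$.
In Section~\ref{sec:Mourre} we deduce \eqref{eq:intro} and then, for
completeness, its analogue for $\sqrt P$.

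\section{Scattering geometry}\label{sec:geometry}
Let $X$ be a compact connected\footnote{This is no restriction. The
finitely many components can be treated separately, and on a closed
component $P$ has discrete spectrum, so that $\chi_I(H^2P)$ vanishes
there for large $H$.} manifold of dimension $n\geq3$ with nonempty
boundary. Let $x$ be a boundary defining function and put $r=1/x$. Fix a
collar $[0,x_0)_x\times\pa X$, with local coordinates
$y_1,\dots,y_{n-1}$ on $\pa X$. A smooth function on $X^\circ$ belongs to
$S^k$ if it is $O(r^k)$ together with all its iterated derivatives under
$r\pa_r=-x\pa_x$ and the $\pa_{y_j}$. A tensor belongs to $S^k$ if its
coefficients in the scattering coframe \cite{Melrose}
\[
\omega^0=dr,\qquad \omega^j=r\,dy_j\quad(1\leq j\leq n-1)
\]
do. The hypotheses of \cite{VW} are that $g$ is a Riemannian metric on
$X^\circ$ and that, for some $\rho>0$ and some metric $h_0$ on $\pa X$,
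\begin{equation}\label{eq:hyp}
g-(dr^2+r^2h_0)\in S^{-\rho}\ \text{ near }\pa X,
\qquad 0\leq V\in S^{-2-\rho}.
\end{equation}

Gradients, lengths, integrals and $L^2$ norms refer to $g$, and a dot
denotes the complex bilinear extension of $g$. Constants implicit in
$\lesssim$ are independent of $u$ and $H$. We use the nonnegative
Laplacian $\Delta_g=-\dive\nabla$. The Laplacian of a complete manifold
is essentially self-adjoint on compactly supported smooth functions
\cite{Chernoff}. As $g$ is complete and $V$ is bounded, $\CIc$ is
therefore a core for $P=\Delta_g+V$.

Let $\phi\in C^\infty(X)$ be real, supported in the collar and equal to
$1$ near $\pa X$. The conjugate operator is
$A=-\frac12(\phi xD_x+(\phi xD_x)^*)$, where $D_x=-i\pa_x$. Equivalently,
\[
iA=Z+a,\qquad Z=\phi\,r\pa_r,\qquad a=\tfrac12\dive Z.
\]
Put $T=\frac12\mathcal L_Zg$, where $\mathcal L_Z$ is the Lie derivative.

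\begin{lemma}\label{lemma:geometry}
On $X^\circ$ we have $|T-g|\lesssim x^\rho$ and
$|\nabla a|\lesssim x^{1+\rho}$. For fixed $s>0$,
\[
\Delta_gx^{2s}=2s\big(n-2-2s+O(x^\rho)\big)x^{2+2s}.
\]
\end{lemma}

\begin{proof}
Only large $r$ matters, so we may take $Z=r\pa_r$. Write
$g=\sum g_{jk}\,\omega^j\otimes\omega^k$. The matrix $(g_{jk})$, its
inverse and its determinant agree modulo $S^{-\rho}$ with those of the
exact cone, which do not depend on $r$. Since
$\mathcal L_Z\omega^j=\omega^j$, the coefficients of $T-g$ are
$\frac12r\pa_rg_{jk}\in S^{-\rho}$. Taking the trace gives
$\dive Z-n\in S^{-\rho}$, and hence the bound for $\nabla a$.

Similarly, $r\nabla r=Z+W$, where $W$ is a combination of $r\pa_r$ and
the $\pa_{y_j}$ with coefficients in $S^{-\rho}$. Thus $\dive W$ and
$r^{-1}Wr$ are $O(x^\rho)$, and the last claim follows from
$\Delta_gr^{-2s}=2s\dive\big(r^{-2-2s}(Z+W)\big)$.
\end{proof}

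\section{A weighted estimate for $\Delta_g+V$}\label{sec:weight}
Recall Friedrichs' inequality: on a compact connected Riemannian manifold
$K$ with nonempty smooth boundary,\footnote{If $m$ is the mean of $u$,
the ordinary Poincar\'e inequality gives
$\norm{u-m}_{H^1(K)}\lesssim\norm{\nabla u}_{L^2(K)}$. Taking the trace
on $\pa K$ gives
$|m|\lesssim\norm{\nabla u}_{L^2(K)}+\norm{u}_{L^2(\pa K)}$.}
\begin{equation}\label{eq:Friedrichs}
\int_K|u|^2\lesssim\int_K|\nabla u|^2+\int_{\pa K}|u|^2,
\qquad u\in C^\infty(K).
\end{equation}

\begin{prop}\label{prop:weight}
Suppose that $0<s<(n-2)/2$ and $s\leq1$. Then, with $E_s$ as in
\eqref{eq:E},
\[
E_s(u)\lesssim\norm{Pu}^{1+s}\norm{u}^{1-s},\qquad u\in\CIc.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:geometry} we can fix $\delta,c>0$ such that
$U=\{0<x<\delta\}$ has closure in the collar and
$\Delta_gx^{2s}\geq cx^{2+2s}$ on $U$. The set $K=\{x\geq\delta\}$ is $X$
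with a collar removed, so it is compact and connected. Let
\[
f=\min(x,\delta)^{2s}.
\]
This function is locally Lipschitz on $X^\circ$, comparable to $x^{2s}$,
and constant on $K$. Integrating by parts on $X^\circ$, and then using
Green's formula on $U$, we get
\begin{align*}
\re\ang{Pu,fu}
&=\int f\big(|\nabla u|^2+V|u|^2\big)
  +\frac12\int_U\nabla x^{2s}\cdot\nabla|u|^2\\
&\geq\int f|\nabla u|^2+\frac12\int_U(\Delta_gx^{2s})|u|^2
  +\frac12\int_{\pa K}|\nabla x^{2s}|\,|u|^2.
\end{align*}
The boundary term has this sign because $\nabla x$ points out of $U$
along $\pa K$. In the last line, the first term controls
$\norm{x^s\nabla u}^2$ and the second controls $\int_Ux^{2+2s}|u|^2$.
The first and third together control $\int_K|u|^2$, by
\eqref{eq:Friedrichs}. Hence
\begin{equation}\label{eq:coercive}
E_s(u)\lesssim\re\ang{Pu,fu}\leq\norm{Pu}\,\norm{x^{2s}u}.
\end{equation}
Since $2s/(1+s)\in(0,1]$, H\"older's inequality gives
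\[
\norm{x^{2s}u}^{1+s}\leq\norm{x^{1+s}u}^{2s}\norm{u}^{1-s}
\leq E_s(u)^s\norm{u}^{1-s}.
\]
For $u\neq0$, raise \eqref{eq:coercive} to the power $1+s$ and divide by
$E_s(u)^s$.
\end{proof}

\section{The low frequency Mourre estimate}\label{sec:Mourre}
For $u\in\CIc$ set
\[
B(u)=\ang{\tfrac i2[P,A]u,u}=\re\ang{Pu,(Z+a)u}.
\]
We evaluate this by the classical Rellich--Pohozaev computation.
Integrate by parts once and insert the pointwise identities
\begin{align*}
\re\big(\nabla\bar u\cdot\nabla(Zu+au)\big)
&=T(\nabla u,\nabla\bar u)+\re(\bar u\,\nabla a\cdot\nabla u)
  +(\tfrac12Z+a)|\nabla u|^2,\\
\re\big(V\bar u\,(Zu+au)\big)
&=-\tfrac12(ZV)|u|^2+(\tfrac12Z+a)(V|u|^2).
\end{align*}
The last term in each line integrates to zero, since
$(\frac12Z+a)w=\frac12\dive(wZ)$. Therefore
\[
B(u)-\ang{Pu,u}=\int\Big((T-g)(\nabla u,\nabla\bar u)
+\re(\bar u\,\nabla a\cdot\nabla u)-(V+\tfrac12ZV)|u|^2\Big).
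\]
By Lemma~\ref{lemma:geometry} and \eqref{eq:hyp}, the three coefficients
are $O(x^\rho)$, $O(x^{1+\rho})$ and $O(x^{2+\rho})$. Fix $s$ with
\begin{equation}\label{eq:s}
0<s<(n-2)/2,\qquad s\leq\min(1,\rho/2).
\end{equation}
The integral is then $O(E_s(u))$, and Proposition~\ref{prop:weight} gives
\begin{equation}\label{eq:error}
|B(u)-\ang{Pu,u}|\lesssim\norm{Pu}^{1+s}\norm{u}^{1-s}.
\end{equation}
In particular, the quadratic form $B$ is bounded in the graph norm of
$P$. It thus extends continuously to $\Dom P$, where \eqref{eq:error}
remains valid. As in \cite[Remark~5.2]{VW}, the commutator is understood
as this extension.

Now let $I=[\alpha,\beta]\subset(0,\infty)$, and let $u$ lie in the range
of $\chi_I(H^2P)$. The spectral theorem gives
$\norm{Pu}\leq\beta H^{-2}\norm u$ and
$\ang{Pu,u}\geq\alpha H^{-2}\norm u^2$. By \eqref{eq:error},
\begin{equation}\label{eq:relative}
|B(u)-\ang{Pu,u}|\leq C_IH^{-2s}\ang{Pu,u}.
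\end{equation}
Choose $H_0$ so that $C_IH_0^{-2s}\leq1/2$. For $H>H_0$ we obtain
\begin{equation}\label{eq:lower}
H^2B(u)\geq\tfrac12H^2\ang{Pu,u}\geq\tfrac12\alpha\norm u^2.
\end{equation}
Taking $u=\chi_I(H^2P)v$, or $u=(\chi_I\psi)(H^2P)v$, with $v\in L^2$
arbitrary, we have proved the main theorem.

\begin{thm}[Vasy--Wunsch]\label{thm:main}
Let $n\geq3$, let $g$ and $V$ satisfy \eqref{eq:hyp}, and put
$P=\Delta_g+V$. For every compact interval $I\subset(0,\infty)$ there are
$H_0,C>0$ such that, whenever $H>H_0$,
\[
\chi_I(H^2P)\,\frac i2[H^2P,A]\,\chi_I(H^2P)\geq C\chi_I(H^2P).
\]
For these $H$ and every real $\psi\in C^\infty((0,\infty))$, one also has
\[
(\psi\chi_I)(H^2P)\,\frac i2[H^2P,A]\,(\chi_I\psi)(H^2P)
\geq C\big(\inf_I|\psi|\big)^2\chi_I(H^2P).
\]
\end{thm}

\begin{rem}
By \eqref{eq:relative}, any $C<\inf I$ is admissible if $H_0$ is large
enough. The relative error is $O(H^{-2s})$ for every $s$ allowed by
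\eqref{eq:s}, which includes all the rates obtained in \cite{VW}.
\end{rem}

We finish with the companion estimate for $\sqrt P$
\cite[Theorem~5.3]{VW}. The deduction follows \cite{VW}, and starts from
\begin{equation}\label{eq:sqrt}
\sqrt P\,u=\frac1\pi\int_0^\infty\lambda^{-1/2}PR_\lambda u\,d\lambda,
\qquad R_\lambda=(P+\lambda)^{-1},\quad u\in\Dom P.
\end{equation}
Let $u\in\CIc$ and $v=R_\lambda u$. Then $v$ is a limit of test functions
in the graph norms of $P$ and $A$ simultaneously.\footnote{Pair
$(P+\lambda)v=u$ with $w^2v$, where $w=\min(r,N)$. This gives
$\norm{w\nabla v}^2\leq\norm{r^2u}\norm v
+2\sup|\nabla r|\,\norm v\norm{w\nabla v}$. Letting $N\to\infty$, we find
that $r\nabla v\in L^2$, so $Av\in L^2$. Also $v$ is smooth, by elliptic
regularity. If $\zeta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$, the
test functions $\zeta(r/k)v$ converge to $v$ in both graph norms by
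dominated convergence.} Using $Pv=u-\lambda v$ and the skew-symmetry of
$iA$, we find
\[
\re\ang{Pv,iAu}=-\lambda\re\ang{v,iAu}=\lambda\re\ang{u,iAv}
=\lambda B(v).
\]
Hence \eqref{eq:sqrt} gives
\begin{equation}\label{eq:sqrt-comm}
\ang{\tfrac i2[\sqrt P,A]u,u}:=\re\ang{\sqrt P\,u,iAu}
=\frac1\pi\int_0^\infty\lambda^{1/2}B(R_\lambda u)\,d\lambda.
\end{equation}
By \eqref{eq:error} and the spectral theorem, uniformly in $\lambda>0$,
\[
|B(R_\lambda u)|\lesssim
\min(\lambda^{-1},\lambda^{-2})\big(\norm{Pu}+\norm u\big)^2,
\qquad u\in\Dom P.
\]
So the form \eqref{eq:sqrt-comm} extends continuously to $\Dom P$, and is
given there by the same integral. If $u$ lies in the range of
$\chi_I(H^2P)$, so does $R_\lambda u$. For $H>H_0$, \eqref{eq:lower} and
the identity
$\int_0^\infty\lambda^{1/2}t(t+\lambda)^{-2}\,d\lambda=\frac\pi2\sqrt t$
therefore yield
\[
\ang{\tfrac i2[H\sqrt P,A]u,u}
\geq\frac H{2\pi}\int_0^\infty\lambda^{1/2}\ang{PR_\lambda^2u,u}\,d\lambda
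=\frac14\ang{H\sqrt P\,u,u}\geq\frac{\sqrt\alpha}4\norm u^2.
\]
This proves the second estimate.

\begin{thm}[Vasy--Wunsch]
Under the hypotheses of Theorem~\ref{thm:main}, for every compact
interval $I\subset(0,\infty)$ there are $H_0,C>0$ such that, whenever
$H>H_0$,
\[
\chi_I(H^2P)\,\frac i2[H\sqrt P,A]\,\chi_I(H^2P)\geq C\chi_I(H^2P).
\]
\end{thm}

\end{document}
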